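\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9.8in}]{geometry}
\usepackage{charter}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}_0}
\newcommand{\thetab}{{\boldsymbol\theta}}
\newcommand{\eb}{\boldsymbol{e}}
\newcommand{\shift}{\boldsymbol{s}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal multi-component derivative rules\\ for variational quantum algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
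\maketitle
\vspace*{-1cm}

\begin{abstract}
Variational quantum algorithms obtain exact derivatives of their cost function by evaluating it at shifted parameters.
For a single parameter, one shifted and one unshifted evaluation are known to be insufficient.
This work determines the number of evaluations that is needed for any number of parameters and any order of differentiation.
For circuits with $n$ gates whose generators have two eigenvalues, the derivatives up to order $k$ require exactly
$\sum_{s\le k}\binom{n}{s}\sum_{t\le k+1-s}\binom{s}{t}$ evaluations.
An explicit linear rule attains this number and lowers the leading term of known rules from $2^k\binom nk$ to $(k+1)\binom nk$.
The matching no-go theorem covers rules that shift many parameters at once, choose their shifts adaptively, and process the data arbitrarily.
It remains valid if the highest derivative is only requested in contraction with one vector without zero entries.
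In particular, one such Hessian-vector product, together with the cost value, is exactly as expensive as the full Hessian, at $(3n^2-n+2)/2$ evaluations.
For generators with arbitrary equidistant spectra, we obtain the exact count up to order four.
\end{abstract}

\section{Introduction}

In a variational quantum algorithm, a classical optimizer steers a parameterized quantum circuit about which it learns only through measured expectation values.
Every new parameter setting has to be loaded and sampled separately, so the number of settings is a basic measure of cost~\cite{wierichs}.
Much of this cost goes into derivatives.
Gradient descent needs first derivatives, and Newton-type methods need Hessians or Hessian-vector products.
Local classical models of the cost landscape need all derivatives up to some order~\cite{simon,lerch}.

The parameter shift rule~\cite{li,mitarai,schuld} expresses a partial derivative exactly through two evaluations whenever the generator of the gate has two eigenvalues.
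For $n$ parameters, the gradient then costs $2n$ evaluations.
Hubregtsen, Wilde, Qasim and Eisert~\cite{hubregtsen} placed this rule and the finite difference methods in a common family.
They also proved that no function of $f(\theta)$ and $f(\theta+\gamma)$ returns $f'(\theta)$ for all circuits.
Their theorem concerns one parameter at a time.
They asked whether shifting several parameters together can save evaluations, and suggested that linear combinations of Hessian entries may be accessible more cheaply than the entries themselves.

Several constructions bear on these questions.
Mari, Bromley and Killoran~\cite{mari} iterate the two-term rule, which takes up to $2^k$ evaluations per derivative of order $k$.
Simon, Eble, Kowalski and Radons~\cite{simon} recover all derivatives up to order $k$ from a sparse grid of $\sum_{s\le k}2^s\binom ns$ points.
Wierichs, Izaac, Wang and Lin~\cite{wierichs} treat general spectra, and reduce the cost of an off-diagonal Hessian entry from four evaluations to three by shifting along a diagonal.
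Optimality has mainly been studied with respect to variance, for one parameter~\cite{theis,lai} or in a linearized model of shot noise~\cite{coyle}.
Savings of a different kind are possible with multi-copy measurements~\cite{abbas} or specially structured circuits~\cite{bowles}.
The closest lower bound on the number of evaluations comes from algebraic geometry.
Ballico and Bernardi~\cite{ballico} computed the rank of tangent vectors to Segre-Veronese varieties.
Translated to circuits, their result shows that a linear rule for the gradient needs $2n$ evaluations.
We are not aware of a matching bound for the full Hessian or for any higher order.

In this work, we solve the problem at every order.
For generators with two eigenvalues, the least number of evaluations that determines all derivatives of order at most $k\ge1$, including the cost value, is
\begin{equation}
\label{eq:main}
N(n,k)=\sum_{s=0}^{k}\binom ns\sum_{t=0}^{k+1-s}\binom st .
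\end{equation}
Table~\ref{tab:counts} compares this with earlier rules.
At second order, the new contribution is the lower bound.
From third order on, the upper bound is new as well, and for large $n$ it saves a factor approaching $2^k/(k+1)$.
We further show that contracting the highest derivative with one fixed vector without zero entries saves nothing.
Hessian-vector products therefore cost quadratically many evaluations, whereas classical automatic differentiation delivers them at a constant multiple of the cost of a gradient~\cite{pearlmutter}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l}
Order & Earlier rules & Minimum\\ \hline
$1$ & $1+2n$~\cite{li,mitarai,schuld} & the same (also from~\cite{ballico})\\
$2$ & $1+2n+3\binom n2$~\cite{wierichs} & the same\\
$3$ & $1+2n+4\binom n2+8\binom n3$~\cite{simon} & $1+2n+4\binom n2+4\binom n3$\\
$4$ & $1+2n+4\binom n2+8\binom n3+16\binom n4$~\cite{simon} & $1+2n+4\binom n2+7\binom n3+5\binom n4$\\
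fixed $k$ & $2^k\binom nk+O(n^{k-1})$~\cite{mari,simon} & $(k+1)\binom nk+O(n^{k-1})$
\end{tabular}
\caption{Evaluations for all derivatives up to a given order, for $n$ generators with two eigenvalues.}
\label{tab:counts}
\end{table}

Section~\ref{sec:setting} defines the model.
The rules are constructed in Section~\ref{sec:rules}.
Section~\ref{sec:nogo} proves the no-go theorem and derives the exact counts from it.
Section~\ref{sec:discussion} discusses the scope of the results and what remains open.

\section{Setting}
\label{sec:setting}

We write $[n]=\{1,\dots,n\}$ and denote the canonical basis vectors by $\eb_j$.
For $a,b\in\nn^n$, we set $|b|=\sum_jb_j$ and $\max b=\max_jb_j$, and we read $b\le a$ entrywise.

\begin{definition}[Cost function]
Let $R_1,\dots,R_n$ be positive integers and let $d=(2R_1,\dots,2R_n)$.
A cost function of degree $d$ is a function
\begin{equation}
F(\thetab)=\bra\psi U^\dagger(\thetab)AU(\thetab)\ket\psi,
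\qquad
U(\thetab)=W_n\ee^{-\ii\theta_nG_n}\cdots W_1\ee^{-\ii\theta_1G_1}.
\end{equation}
Here $\ket\psi$ is a state vector, $A$ is an observable, the $W_j$ are fixed unitaries, and $G_j$ is Hermitian with spectrum in $\{-R_j,-R_j+2,\dots,R_j\}$.
\end{definition}

Every equidistant spectrum takes this form after rescaling the parameter and removing a global phase.
Gates whose generators have two eigenvalues are called $r$-gates in Ref.~\cite{hubregtsen}.
They correspond to $d=(2,\dots,2)$.

For $a\in\nn^n$, let $\cV_a$ be the space of real functions that are homogeneous polynomials of degree $a_j$ in $(\cos\theta_j,\sin\theta_j)$ for each $j$.
Let $\cP_a$ be the space of real polynomials in $t_1,\dots,t_n$ of degree at most $a_j$ in $t_j$.

\begin{remark}[The space of cost functions]
\label{rem:space}
The cost functions of degree $d$ are precisely the elements of $\cV_d$.
In one variable, $\cV_{2R}$ is spanned by $1$, $\cos2\ell\theta$ and $\sin2\ell\theta$ with $1\le\ell\le R$.
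Expanding each gate in its eigenbasis therefore gives $F\in\cV_d$, as is well known~\cite{vidal,wierichs}.
Conversely, let the $j$-th gate act on its own system of dimension $R_j+1$, with all eigenvalues present, prepared in the uniform superposition of the eigenvectors.
Observables of this system produce all of $\cV_{2R_j}$, and sums of their tensor products produce all of $\cV_d$.
\end{remark}

The current parameter values can be absorbed into the $W_j$, so we take all derivatives at $\thetab=0$.
Let $J_kF$ be the list of all partial derivatives of $F$ of order at most $k$ at this point.
Throughout, $k\ge1$, and $v\in\rr^n$ is a fixed vector \emph{all of whose entries are non-zero}.
With $\partial_v=\sum_jv_j\partial_j$, we also consider
\begin{equation}
J_k^vF:=\big(J_{k-1}F,\;J_{k-1}\partial_vF\big),
\end{equation}
in which the $k$-th derivative appears only contracted with $v$.
For example, $J_2^vF$ consists of the value, the gradient and the product $Hv$, where $H$ is the Hessian.

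\begin{definition}[Derivative rule]
Let $D$ be a linear map on $\cV_d$, such as $J_k$.
A rule with $m$ evaluations queries $F$ at up to $m$ points of $\rr^n$ and returns an arbitrary function of the answers.
Each point may depend arbitrarily on the earlier answers.
The rule is exact for $D$ if it returns $DF$ for every $F\in\cV_d$.
We denote by $C(D)$ the least $m$ for which an exact rule exists.
\end{definition}

We say that a set $X\subset\rr^n$ \emph{determines} $D$ on $\cV_a$ if every $F\in\cV_a$ that vanishes on $X$ satisfies $DF=0$.
The following argument is standard for linear problems.

\begin{lemma}[Reduction to point sets]
\label{lem:reduction}
$C(D)$ is the least size of a set that determines $D$ on $\cV_d$.
It is attained by a linear rule with fixed shifts.
\end{lemma}

\begin{proof}
If $X$ determines $D$, then $D$ factors linearly through $F\mapsto F|_X$, which gives a rule.
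Conversely, run an exact rule on the zero function and let $X$ be the set of queried points.
Any $F$ that vanishes on $X$ leads to the same queries and the same output, so $DF=0$.
\end{proof}

Our bounds are expressed through the number
\begin{equation}
L(a,k):=\#\big\{b\in\nn^n:\ b\le a,\ |b|-\max b<k\big\}.
\end{equation}
For $k=1$, the vectors counted have at most one non-zero entry.
For $k=2$, one adds those with two non-zero entries, the smaller of which is $1$.
If all $a_j\ge1$, this gives
\begin{equation}
\label{eq:L12}
L(a,1)=1+|a|,\qquad
L(a,2)=1+|a|+\sum_{i<j}(a_i+a_j-1)=1+n|a|-\binom n2 .
\end{equation}
For $a=(2,\dots,2)$, describe $b$ by the sets $S=\{j:b_j\ge1\}$ and $T=\{j:b_j=2\}$.
Treating $T=\emptyset$ and $T\ne\emptyset$ separately, the condition $|b|-\max b<k$ becomes
\begin{equation}
\label{eq:pairs}
T\subseteq S\subseteq[n],\qquad |S|\le k,\qquad |S|+|T|\le k+1 .
\end{equation}
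Hence $L((2,\dots,2),k)=N(n,k)$.

\section{Multi-component derivative rules}
\label{sec:rules}

We begin with $r$-gates, and assign one shift to each pair of sets in Eq.~\eqref{eq:pairs}.

\begin{definition}[Multi-component shifts]
For $T\subseteq S\subseteq[n]$, define $u^T\in\rr^n$ and $\shift(S,T)\in\rr^n$ by
\begin{equation}
u^T_j:=\prod_{l\in T}\Big(1-\frac jl\Big),
\qquad
\shift(S,T)_j:=\begin{cases}\operatorname{arccot}u_j^T\in(0,\pi), & j\in S,\\ 0,& j\notin S.\end{cases}
\end{equation}
Let $X_k$ be the set of the $N(n,k)$ shifts $\shift(S,T)$ for which Eq.~\eqref{eq:pairs} holds.
\end{definition}

The reason for this choice is that $u^T$ lies in the affine space
\begin{equation}
\Lambda_\ell:=\big\{(\varphi(1),\dots,\varphi(n)):\ \varphi\in\rr[x],\ \deg\varphi\le\ell,\ \varphi(0)=1\big\}
\end{equation}
whenever $|T|\le\ell$.
These spaces are nested, and only few products of coordinates are linearly independent on them.
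The next lemma makes this precise.
It is related to interpolation at the vertices of a hyperplane arrangement~\cite{chung} and to the known dimension formulas for spaces spanned by products of linear forms~\cite{holtz}.
We write $u_K=\prod_{j\in K}u_j$.

\begin{lemma}[Interpolation on $\Lambda_\ell$]
\label{lem:interpolation}
Let $S\subseteq[n]$, $\ell\ge1$ and $q(u)=\sum_{T\subseteq S}f_T\,u_{S\setminus T}$.
Suppose that $q(u^T)=0$ for all $T\subseteq S$ with $|T|\le\ell$.
Then $q$ vanishes on $\Lambda_\ell$, and $f_T=0$ whenever $|T|<\ell$.
\end{lemma}

\begin{proof}
Let $|T|>\ell$.
Lagrange interpolation at the nodes $j\in T$ gives numbers $\lambda_j$ with $\varphi(0)=\sum_{j\in T}\lambda_j\varphi(j)$ for all $\varphi$ of degree at most $\ell$.
On $\Lambda_\ell$ we thus have $1=\sum_{j\in T}\lambda_ju_j$, and hence
\begin{equation}
u_{S\setminus T}=\sum_{j\in T}\lambda_j\,u_{S\setminus(T\setminus\{j\})}.
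\end{equation}
We apply this identity until no set $T$ has more than $\ell$ elements.
This shows that $q$ agrees on $\Lambda_\ell$ with a polynomial
\begin{equation}
\tilde q(u)=\sum_{T\subseteq S,\ |T|\le\ell}\tilde f_T\,u_{S\setminus T},
\qquad\text{where }\tilde f_T=f_T\text{ for }|T|<\ell .
\end{equation}
The entry $u_j^T$ is zero exactly for $j\in T$.
For $T,T'\subseteq S$, the monomial $u_{S\setminus T'}$ is therefore non-zero at $u^T$ exactly if $T\subseteq T'$.
If $T$ were maximal under inclusion among the sets with $\tilde f_T\ne0$, exactly one term of $\tilde q$ would be non-zero at $u^T$.
This contradicts $\tilde q(u^T)=q(u^T)=0$.
So $\tilde q=0$, which proves both claims.
\end{proof}

\begin{theorem}[Multi-component rule for $r$-gates]
\label{thm:rule}
For $d=(2,\dots,2)$ and all $n,k\ge1$, the set $X_k$ determines $J_k$ on $\cV_d$.
\end{theorem}

\begin{proof}
In each variable we use the basis $1$, $\sin\theta\cos\theta$, $\sin^2\theta$, so that
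\begin{equation}
F(\thetab)=\sum_{T\subseteq S\subseteq[n]}f_{S,T}\prod_{j\in T}\sin^2\theta_j\prod_{j\in S\setminus T}\sin\theta_j\cos\theta_j .
\end{equation}
The term labelled $(S,T)$ vanishes to order $|S|+|T|$ at the origin.
Assume that $F$ vanishes on $X_k$.
It suffices to show that $f_{S,T}=0$ for $|S|+|T|\le k$.

Put $q_S(u)=\sum_{T\subseteq S}f_{S,T}\,u_{S\setminus T}$.
With $u=\cot\theta$ we have $\sin^2\theta=1/(1+u^2)$ and $\sin\theta\cos\theta=u/(1+u^2)$, which gives
\begin{equation}
\label{eq:triangular}
F(\shift(S,T))=\sum_{S'\subseteq S}\frac{q_{S'}(u^T)}{\prod_{j\in S'}\big(1+(u_j^T)^2\big)} .
\end{equation}
We show by induction on $|S|\le k$ that $q_S$ vanishes on $\Lambda_{k+1-|S|}$.
Set $\ell=k+1-|S|$ and let $T\subseteq S$ with $|T|\le\ell$.
For every proper subset $S'$ of $S$, we have $u^T\in\Lambda_\ell\subseteq\Lambda_{k+1-|S'|}$, so $q_{S'}(u^T)=0$ by the induction hypothesis.
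For $S=\emptyset$ there is no such subset.
Since $\shift(S,T)\in X_k$, Eq.~\eqref{eq:triangular} yields $q_S(u^T)=0$.
Lemma~\ref{lem:interpolation} completes the induction step.
It also gives $f_{S,T}=0$ for $|T|<\ell$, that is, for $|S|+|T|\le k$.
\end{proof}

\begin{remark}[Reconstruction]
For an arbitrary $F$, the same induction computes the derivatives.
One runs through the sets $S$ by increasing size, obtains the values $q_S(u^T)$ from Eq.~\eqref{eq:triangular}, and finds $\tilde q_S$ from a triangular system with at most $2^k$ unknowns.
In later steps, $\tilde q_S$ is used in place of $q_S$.
Since $X_k\subseteq X_{k+1}$, all data can be reused when the order is raised.
\end{remark}

For larger spectra, we place the shifts on lines through the origin in the coordinates $t_j=\tan\theta_j$.
This extends the diagonal shifts of Ref.~\cite{wierichs}.
The directions in the second part of the next proof are those used in classical Taylor propagation~\cite{griewank}.

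\begin{theorem}[Rules for equidistant spectra]
\label{thm:general}
For every degree $d$ and every $k\le4$, we have $C(J_k)\le L(d,k)$.
If all $R_j$ equal $R$, then for every $k$
\begin{equation}
C(J_k)\le\big(1+k(2R-1)\big)\binom{n+k}{k}.
\end{equation}
\end{theorem}

\begin{proof}
We use the following fact.
If a space of functions on a set has dimension $\rho$, then there are $\rho$ points of the set at which only the zero function vanishes.

\emph{Orders $k\le4$.}
In the $j$-th variable, take the basis consisting of $1$ and $\sin^b\theta\cos^{d_j-b}\theta$ for $1\le b\le d_j$.
For $|\theta_j|<\pi/2$ and $t_j=\tan\theta_j$, we can then write
\begin{equation}
\label{eq:strata}
F(\thetab)=\sum_{S\subseteq[n]}p_S(t)\prod_{j\in S}t_j\cos^{d_j}\theta_j .
\end{equation}
Here $p_S$ is a polynomial in $(t_j)_{j\in S}$ of degree at most $d_j-1$ in $t_j$, and $p_\emptyset=F(0)$.
If no $p_S$ has a term of degree at most $k-|S|$, then $J_kF=0$.

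For $\mu=1,2,3$, consider the line spanned by the vector $z^\mu$ with entries $z_j^\mu=1/(j+\mu)$.
Let $\Gamma_s$ be the union of the first $k-1$ lines if $1\le s<k$, and let $\Gamma_k$ be the first line.
Then $\Gamma_1\supseteq\dots\supseteq\Gamma_k$.
Fix $S$ with $1\le s=|S|\le k$ and put $a=(d_j-1)_{j\in S}$.
We claim the following.
\begin{itemize}
\item[(i)] The restrictions to $\Gamma_s$ of the possible polynomials $p_S$ form a space of dimension at most $\rho_S:=\#\{c\in\nn^S: c\le a,\ |c|-\max c\le k-s\}$.
\item[(ii)] If $p_S$ vanishes on $\Gamma_s$, it has no term of degree at most $k-s$.
\end{itemize}
A polynomial vanishes on $\Gamma_s$ exactly if all its homogeneous components do.
There are three cases.

If $s=1$ or $s=k$, the projection of $\Gamma_s$ to the coordinates in $S$ is a single line.
The dimension is at most $1+|a|=\rho_S$.
Vanishing on the line forces $p_S=0$ if $s=1$, and $p_S(0)=0$ if $s=k$.

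If $s=2<k$, say $S=\{i,j\}$, the projection consists of $k-1$ distinct lines.
No non-zero binary form of degree at most $k-2$ vanishes on all of them, which is (ii).
The product of their equations has degree $k-1$ in each variable, and all its multiples restrict to zero.
With $x_+=\max\{x,0\}$, the dimension is therefore at most
\begin{equation}
(a_i+1)(a_j+1)-(a_i-k+2)_+(a_j-k+2)_+=\rho_S .
\end{equation}

If $s=3$ and $k=4$, then (ii) holds because the Cauchy matrix $(z_j^\mu)_{j\in S,\,\mu\le3}$ is invertible.
Each of the degrees $0,\dots,|a|$ contributes at most three dimensions, one per line.
The degrees $0$ and $|a|$ contain one monomial each.
The monomials of degree $|a|-1$ are $t^a/t_j$, and they contribute at most two dimensions because the matrix $1/z_j^\mu=j+\mu$ has rank two.
The total is at most $3|a|-2$, which equals $\rho_S$ by Eq.~\eqref{eq:L12} for three variables.

By (i) and continuity, we can choose at most $\rho_S$ non-zero points $t\in\Gamma_s$ such that $p_S$ vanishes on $\Gamma_s$ as soon as it vanishes at these points.
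All their coordinates are non-zero.
For each of them, we evaluate $F$ at the shift with entries $\arctan t_j$ for $j\in S$ and $0$ otherwise.
We also evaluate $F(0)$.
If all these values vanish, then Eq.~\eqref{eq:strata} and the nesting of the $\Gamma_s$ show by induction on $|S|$ that $p_S$ vanishes on $\Gamma_{|S|}$.
Then $J_kF=0$ by (ii).
Finally, the substitution $b_j=c_j+1$ for $j\in S$ shows that $\rho_S$ counts the vectors with support $S$ in the definition of $L(d,k)$.
Hence $1+\sum_S\rho_S=L(d,k)$.

\emph{Arbitrary order.}
Write $F=p(t)\prod_j\cos^{2R}\theta_j$ with $p\in\cP_d$.
Let $\Gamma$ be the union of the lines $\rr\alpha$ with $\alpha\in\nn^n$ and $|\alpha|=k$.
On the hyperplane $\sum_jx_j=k$, the $\binom{n+k-1}{k}$ polynomials $\prod_j\binom{x_j}{\alpha_j}$ form a Lagrange basis of the polynomials of degree at most $k$, with these $\alpha$ as nodes.
If $p$ vanishes on $\Gamma$, its homogeneous components of degree at most $k$ thus vanish on this hyperplane, and hence everywhere.
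So $J_kF=0$.

It remains to bound the dimension of $\cP_d$ restricted to $\Gamma$.
The monomials of degree at most $k$ contribute at most $\binom{n+k}{k}$.
Each $\alpha$ has at most $k$ non-zero entries, so on the line $\tau\alpha$ the other monomials lie in the span of $\tau^{k+1},\dots,\tau^{2Rk}$.
They contribute at most $k(2R-1)\binom{n+k-1}{k}$, and the claim follows.
\end{proof}

\section{No-go result for rules with fewer evaluations}
\label{sec:nogo}

Counting the requested derivatives gives a lower bound of only about $\binom nk$.
Finite differences come arbitrarily close to the derivatives with that many evaluations, by letting the points collide.
A sharp bound must therefore use the fact that an exact rule evaluates at distinct points.
Distinctness is exploited in lower bounds on Waring rank, notably by Carlini, Catalisano and Geramita~\cite{carlini} (see also Ref.~\cite{teitler}).
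We use it once for each unit of degree in each variable, through a minimal basis of a polynomial module (compare Ref.~\cite{forney}), and add up the gains in a suitable order.

\begin{theorem}[Impossibility of shorter rules]
\label{thm:nogo}
Let $a\in\nn^n$ and $k\ge1$, and let $v\in\rr^n$ have no zero entry.
If a finite set $X\subset\rr^n$ determines $J_k^v$ on $\cV_a$, then $|X|\ge L(a,k)$.
\end{theorem}

\begin{proof}
\emph{Step 1: Polynomial coordinates.}
Choose $\kappa\in\rr$ such that $w_j=\cos\theta_j+\kappa\sin\theta_j$ is non-zero for all $j$ at all points of $X$.
This excludes only finitely many values of $\kappa$.
With $t_j=\sin\theta_j/w_j$, the formula
\begin{equation}
F(\thetab)=p(t)\prod_jw_j^{a_j}
\end{equation}
defines a bijection between $\cV_a$ and $\cP_a$.
Let $Y\subset\rr^n$ be the image of $X$ in the coordinates $t$.

The condition $J_k^vF=0$ says that the Taylor series of $F$ has no term of degree below $k$, and that its part of degree $k$ is annihilated by $\partial_v$.
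Let $\cI\subset\rr[t_1,\dots,t_n]$ be the space of polynomials with these two properties.
It contains every monomial of degree greater than $k$, and it is an ideal.
Since $t_j=\theta_j+O(\theta_j^2)$ and $w_j=1+O(\theta_j)$, the lowest-order parts of $F$ and $p$ are given by the same form.
The hypothesis thus reads
\begin{equation}
\label{eq:hypothesis}
p\in\cP_a,\quad p|_Y=0\qquad\Longrightarrow\qquad p\in\cI .
\end{equation}
We will need that, for each $i$,
\begin{equation}
\label{eq:transversal}
\text{no non-zero form of degree $k$ in $\cI$ is divisible by $t_i$.}
\end{equation}
Indeed, such a form is constant on all lines with direction $v$ and vanishes on the hyperplane $t_i=0$.
Every such line meets this hyperplane, because $v_i\ne0$.

For $c\le a$, let $h(c)$ be the dimension of $\cP_c$ restricted to $Y$.
Then $|X|\ge|Y|\ge h(a)$.
Since $1\notin\cI$, the set $Y$ is not empty, so $h(0)=1$.

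\emph{Step 2: Raising one degree.}
We claim that for $c\le a$ with $c_i\ge1$,
\begin{equation}
\label{eq:increment}
h(c)-h(c-\eb_i)\ \ge\ \#\big\{\beta\in\nn^n:\ \beta\le c,\ \beta_i=0,\ |\beta|<k\big\}.
\end{equation}
Write $\tau=t_i$, and let $E$ be the span of the monomials $t^\beta$ with $\beta\le c$ and $\beta_i=0$.
Let $M$ be the space of all polynomials in $\tau$, of any degree and with coefficients in $E$, that vanish on $Y$.
It is closed under multiplication by $\tau$.
Let $g(\tau)$ be the product of the factors $\tau-\xi$, where $\xi$ runs once through each element of $\{0\}\cup\{y_i:y\in Y\}$.
Then
\begin{equation}
\label{eq:simple}
g(\tau)E\subseteq M,\qquad g(0)=0,\qquad g'(0)\ne0 .
\end{equation}

Let $E_\ell\subseteq E$ consist of the coefficients of $\tau^\ell$ in the elements of $M$ of degree at most $\ell$ in $\tau$.
Then $\{0\}=:E_{-1}\subseteq E_0\subseteq E_1\subseteq\cdots$, and $E_\ell=E$ for $\ell\ge\deg g$.
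In passing from $\cP_{c-\eb_i}$ to $\cP_c$, the dimension grows by $\dim E$.
The dimension of the subspace vanishing on $Y$ grows by $\dim E_{c_i}$.
Therefore
\begin{equation}
\delta:=h(c)-h(c-\eb_i)=\dim E-\dim E_{c_i}.
\end{equation}

For $\ell=0,1,\dots$, choose elements of $M$ of degree $\ell$ in $\tau$ whose leading coefficients extend the previously chosen basis of $E_{\ell-1}$ to a basis of $E_\ell$.
By cancelling leading coefficients repeatedly, every element of $M$ can be written as a combination of the chosen ones with coefficients in $\rr[\tau]$.
Exactly $\delta$ of the chosen elements have degree greater than $c_i$.
The others lie in $\cP_c\subseteq\cP_a$, and hence in $\cI$ by Eq.~\eqref{eq:hypothesis}.

Let $\overline M$ be the image of $M$ in the finite-dimensional space $\rr[t_1,\dots,t_n]/\cI$.
We have shown that it is generated over $\rr[\tau]$ by $\delta$ elements.
Their classes span $\overline M/\tau\overline M$, so the rank-nullity theorem gives
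\begin{equation}
\label{eq:kernel}
\delta\ \ge\ \dim\big(\overline M/\tau\overline M\big)\ =\ \dim\ker\big(\tau:\overline M\to\overline M\big).
\end{equation}
Now take any $\beta$ counted in Eq.~\eqref{eq:increment}.
By Eq.~\eqref{eq:simple}, $M$ contains
\begin{equation}
g(\tau)\,\tau^{k-1-|\beta|}\,t^\beta\ \equiv\ g'(0)\,\tau^{k-|\beta|}\,t^\beta\pmod{\cI}.
\end{equation}
The monomials on the right have degree $k$, so their classes lie in the kernel in Eq.~\eqref{eq:kernel}.
They are distinct and divisible by $t_i$, so their classes are linearly independent by Eq.~\eqref{eq:transversal}.
This proves Eq.~\eqref{eq:increment}.

\emph{Step 3: Summation.}
We go from $c=0$ to $c=a$ in rounds $\ell=1,2,\dots$.
In round $\ell$, each entry $c_i$ with $a_i\ge\ell$ is raised from $\ell-1$ to $\ell$, one at a time.
Consider a step from $c-\eb_i$ to $c$.
The vectors that newly enter the box $\{b:b\le c\}$ are $b=\beta+c_i\eb_i$ with $\beta\le c$ and $\beta_i=0$.
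Our ordering ensures $c_i=\max c$, so these vectors satisfy $|b|-\max b=|\beta|$.
The right-hand side of Eq.~\eqref{eq:increment} therefore equals $L(c,k)-L(c-\eb_i,k)$.
Summing over all steps and using $h(0)=1=L(0,k)$ gives $h(a)\ge L(a,k)$.
\end{proof}

\begin{corollary}[Exact number of evaluations]
\label{cor:main}
For circuits of $n$ $r$-gates and every $k\ge1$,
\begin{equation}
C(J_k)=C(J_k^v)=N(n,k).
\end{equation}
For arbitrary equidistant spectra, $C(J_k)\ge C(J_k^v)\ge L(d,k)$, with equality throughout if $k\le4$.
If all $R_j$ equal $R$, then for every $k$
\begin{equation}
\big(1+k(2R-1)\big)\binom nk\ \le\ C(J_k^v)\ \le\ C(J_k)\ \le\ \big(1+k(2R-1)\big)\binom{n+k}k .
\end{equation}
\end{corollary}

\begin{proof}
A rule for $J_k$ also provides $J_k^v$.
The lower bound $L(d,k)$ follows from Lemma~\ref{lem:reduction} and Theorem~\ref{thm:nogo}, and the upper bounds follow from Theorems~\ref{thm:rule} and~\ref{thm:general}.
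For the last statement, note that $L(d,k)$ counts all $b\le d$ with exactly $k$ non-zero entries, at most one of which exceeds $1$.
There are $(1+k(2R-1))\binom nk$ of these.
\end{proof}

The no-go theorem of Ref.~\cite{hubregtsen} is the case $N(1,1)=3$, since a forward or backward rule would deliver $J_1$ from two evaluations.
Next, we consider the gradient and the Hessian when the lower derivatives are not all requested.
Equation~\eqref{eq:gradient} below also follows from Ref.~\cite{ballico} and is included for comparison.
Equation~\eqref{eq:hessian} shows that the Hessian rule of Ref.~\cite{wierichs} is optimal, even for a single Hessian-vector product.

\begin{corollary}[Gradients, Hessians and Hessian-vector products]
\label{cor:hessian}
For every degree $d$,
\begin{align}
C(\nabla F(0))&=C(\partial_vF(0))=|d|, \label{eq:gradient}\\
C(F(0),H)&=C(F(0),Hv)=n|d|-\frac{n^2+n-2}{2}. \label{eq:hessian}
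\end{align}
Omitting $F(0)$ saves at most one evaluation.
For $r$-gates, the number in Eq.~\eqref{eq:hessian} is $(3n^2-n+2)/2$, and it also equals $C(H)$.
\end{corollary}

\begin{proof}
We first recall the upper bounds of Ref.~\cite{wierichs}.
On the lines $\thetab=x\eb_i$ and $\thetab=x(\eb_i+\eb_j)$, the function $F$ is a form in $(\cos x,\sin x)$ of degree $\ell=d_i$ and $\ell=d_i+d_j$, respectively.
Suppose that such a form vanishes at $x=(\mu+\frac12)\pi/\ell$ for $\mu=0,\dots,\ell-1$.
Then it is a multiple of $\cos\ell x$, and its first derivative at $0$ vanishes.
If it vanishes at the points $x=\mu\pi/\ell$ instead, it is a multiple of $\sin\ell x$, and its second derivative at $0$ vanishes.
This gives $|d|$ points for the gradient.
For the value and the Hessian it gives
\begin{equation}
1+\sum_i(d_i-1)+\sum_{i<j}(d_i+d_j-1)=n|d|-\frac{n^2+n-2}2
\end{equation}
points.
By Eq.~\eqref{eq:L12}, these two numbers are $L(d-\eb_n,1)$ and $L(d-\eb_n,2)$.

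For the lower bounds, let $X$ determine the quantity in question on $\cV_d$, and let $Q\in\cV_{d-\eb_n}$ vanish on $X$.
By Theorem~\ref{thm:nogo}, it suffices to show that $J_1^vQ=0$ or $J_2^vQ=0$, respectively.
Both $Q\sin\theta_n$ and $Q\cos\theta_n$ lie in $\cV_d$ and vanish on $X$.

If $X$ determines $\partial_vF(0)$, these two functions give $v_nQ(0)=0$ and $\partial_vQ(0)=0$, as required.

Suppose that $X$ determines $F(0)$ and $Hv$.
The value of $Q\cos\theta_n$ gives $Q(0)=0$.
The Hessian-vector product of $Q\sin\theta_n$ gives
\begin{equation}
\label{eq:hv}
v_n\nabla Q(0)+\partial_vQ(0)\,\eb_n=0 .
\end{equation}
Taking the scalar product with $v$ yields $2v_n\partial_vQ(0)=0$, and then $\nabla Q(0)=0$.
Consequently, $Q$ and $Q\cos\theta_n$ have the same Hessian at the origin.
This Hessian annihilates $v$, so $J_2^vQ=0$.

Finally, let $d_n=2$ and suppose that $X$ determines $H$.
Equation~\eqref{eq:hv} still holds and gives $\nabla Q(0)=0$.
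On the $n$-th axis we thus have $Q\cos\theta_n=Q(0)\cos^2\theta_n$.
Its second derivative at the origin is $-2Q(0)$, which must vanish.
The previous argument now applies.
\end{proof}

The lower bounds refer to the whole space $\cV_d$, whose dimension is exponential in $n$.
The last corollary shows that they already hold on much smaller instances.

\begin{corollary}[Small hard instances]
\label{cor:small}
Consider $r$-gates and a rule with $m<C(D)$ evaluations, where $D$ is any of the targets above.
\begin{itemize}
\item[(a)] The rule fails on the circuit $\bigotimes_j\ee^{-\ii\theta_j\sigma_y}\ket0$ for some observable with at most $m+1$ Pauli terms.
\item[(b)] The rule fails on some circuit with $1+\lceil\log_2(m+1)\rceil$ qubits.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\mathcal B$ be any spanning set of $\cV_d$, and let $X$ be the set queried on the zero function.
Choose $f_1,\dots,f_\ell\in\mathcal B$, with $\ell\le m$, whose restrictions to $X$ form a basis of $\cV_d|_X$.
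For $f\in\cV_d$, let $\Pi f$ be $f$ minus the unique combination of the $f_i$ that agrees with $f$ on $X$.
The linear map $\Pi$ projects onto the functions vanishing on $X$.
Since $X$ does not determine $D$, there is an $f\in\mathcal B$ with $D\Pi f\ne0$.
The rule gives the same output on $0$ and on $\Pi f$.
It therefore fails on some linear combination of at most $m+1$ elements of $\mathcal B$.

For (a), let $\mathcal B$ consist of the expectation values of the Pauli words in the identity, $\sigma_x$ and $\sigma_z$.
These are all products of factors $1$, $\sin2\theta_j$ or $\cos2\theta_j$, and they span $\cV_d$.

For (b), let $\mathcal B$ consist of the single-qubit cost functions with $G_j=\sigma_z$ for all $j$.
In the Bloch representation, these include all functions
\begin{equation}
x^{\mathsf T}Z(\theta_n)O_{n-1}Z(\theta_{n-1})\cdots O_1Z(\theta_1)\,y ,
\end{equation}
where $x,y$ are unit vectors, $O_j\in\mathrm{SO}(3)$, and $Z(\theta)$ is the rotation by $2\theta$ about the third axis.
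The group $\mathrm{SO}(3)$ spans all real $3\times3$ matrices, as one sees from its diagonal elements and their products with cyclic permutations.
Within the span of $\mathcal B$, we may thus replace each $O_j$ by a matrix unit.
This produces every product of one entry from each $Z(\theta_j)$, so $\mathcal B$ spans $\cV_d$.

To realize a combination of $m+1$ elements of $\mathcal B$, add a register of $\lceil\log_2(m+1)\rceil$ qubits in uniform superposition.
The register controls the initial state and the fixed gates of the original qubit.
A block-diagonal observable supplies the individual observables and their coefficients.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have determined the exact number of cost function evaluations needed for all derivatives up to any given order, for any number of $r$-gates.
Simultaneous shifts do not help for the gradient.
At order $k$, they reduce the leading cost per derivative from $2^k$ to $k+1$, and adaptivity and non-linear processing give no further gain.
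For fixed $k$, the lower bound already holds on $O(\log n)$ qubits.
In geometric terms, $N(n,k)$ is the least number of points of the Segre-Veronese embedding of $(\mathbb{RP}^1)^n$ of degree $(2,\dots,2)$ whose span contains a $k$-th osculating space.

The results also limit the use of linear combinations of Hessian entries proposed in Ref.~\cite{hubregtsen}.
The scalar $v^{\mathsf T}Hv$ is cheap.
Along the curve $\tan\theta_j=xv_j$, the cost is a known factor times a polynomial in $x$ of degree at most $2n$, so $2n+1$ evaluations suffice.
In contrast, the vector $Hv$ costs as much as the whole Hessian, up to one evaluation.
An optimizer that needs exact Hessian-vector products in a direction without zero entries can just as well obtain the entire matrix.

Our model counts parameter settings and treats expectation values as exact.
We make no claim that the shifts of Section~\ref{sec:rules} minimize the number of measurement shots.
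The lower bounds do not apply to approximate rules, to random estimators that are only correct on average, or to methods that modify the circuit or use its internal structure.

Several questions remain.
The numbers $1,\dots,n$ in the definition of $u^T$ and $\Lambda_\ell$ can be replaced by any distinct non-zero real numbers without changing the proofs, and it would be useful to know which choice is most robust to shot noise.
For generators with more than two eigenvalues and $k\ge5$, we have not determined the exact count.
For equal spectra, Corollary~\ref{cor:main} fixes its leading term in $n$.
Finally, our proofs rely on the polynomial structure of equidistant spectra, and the corresponding problem for incommensurate frequencies is left open.

\end{document}
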